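# Negative magnetoresistance throughout the localized phase of a two-dimensional quasiperiodic Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations at one disorder strength have indicated that a synthetic magnetic field releases atoms localized in a two-dimensional Aubry–André lattice. We prove field-induced spreading at every disorder strength in the localized phase. The largest r.m.s. width reached by wave packets, averaged along a lattice diagonal, is finite at zero field. It tends to infinity as a uniform field tends to zero, and also as the disorder grows at any fixed nonzero field. When the two lattice phases are in resonance, any nonzero field applied over a diagonal strip of any width destroys dynamical localization outright. The cause is a parity obstruction of the kind found in Majorana chains.

---

Atoms in bichromatic optical lattices realize the Aubry–André model [1,2]. In two dimensions, with the two lattices aligned, the motion separates, and wave packets are localized once the disorder strength $\Delta$ exceeds twice the hopping. A synthetic magnetic field couples the two directions. Towers, Cormack and Hutchinson [3] simulated this system at $\Delta=3$ and found that the field makes a localized packet expand, the analogue of negative magnetoresistance. They suggested from finite-time data that an arbitrarily weak field suffices.

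Later work has drawn attention to lines on which a quasiperiodic potential nearly vanishes. Such lines carry partially extended states in a nonseparable model [4] and zero-energy states in the separable one [5]. Virtual hopping along them can reverse the Chern number of the Haldane model [6]. Critical phases have also been seen in quasiperiodic quantum Hall systems [7]. These studies are numerical or perturbative. On the rigorous side, localization at large $\Delta$ is known for a related nonseparable model without a field, away from zero and a few other energies [8]. The standard proof of magnetic delocalization needs a jump in the Hall conductance [9]. We know of no earlier proof of the effect seen in [3] for any $\Delta>2$.

In this Letter we prove field-induced spreading for all $\Delta>2$. A diagonal of vanishing potential behaves as a chain with one Majorana mode per site. Such chains are expected to resist localization when they are translation invariant on average [10,11]. At zero field the system evades this obstruction through infinitely many exact zero modes. The main step is to show that a field removes all of them.

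The noninteracting gas of [3] is described on $\ell^2(\mathbb Z^2)$ by
$$
\begin{aligned}(H\Psi)_{j,k}={}&-\Psi_{j-1,k}-\Psi_{j+1,k}-e^{-i\varphi j}\Psi_{j,k-1}-e^{i\varphi j}\Psi_{j,k+1}\\&+\Delta[\cos(2\pi\alpha j+\phi_y)+\cos(2\pi\alpha k+\phi_x)]\Psi_{j,k},\end{aligned}\tag{1}
$$
where $\varphi$ is the flux per plaquette. We take $\alpha$ Diophantine, meaning $\operatorname{dist}(l\alpha,\mathbb Z)\ge c\,l^{-C}$ for $l\ge1$. This covers the golden mean and almost every real number. For a site $n=(j,k)$ we write $m=j-k$ and $[n]=1+|n|$.

Let $X$ be the position operator, $\delta_n$ the state on site $n$, and $\mathbb E$ the average over a common shift $\theta$ of both phases. We measure spreading by
$$
M_p(n,t)=\mathbb E\,\big\||X-n|^{p/2}e^{-itH}\delta_n\big\|^2,\qquad \sigma^2=\sup_{n,t}M_2(n,t).\tag{2}
$$
By equidistribution, $M_p(n,t)$ is also the average over starting sites on the diagonal through $n$ in a single sample. We prove two results.

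*(I) Let the field be uniform and the phases arbitrary. For every $\Delta>2$, the width $\sigma$ is finite at $\varphi=0$, but $\sigma\to\infty$ as $\varphi\to0$ through nonzero values. For every $\varphi\notin2\pi\mathbb Z$, $\sigma\to\infty$ as $\Delta\to\infty$. In these two limits any prescribed width is reached in a time $O(1/|\varphi|)$ and $O(\Delta)$, respectively.*

*(II) Let $\Delta>2$ and $\phi_x=\phi_y+\pi$, and fix any integer $W\ge0$. Apply a flux $\varphi\notin2\pi\mathbb Z$ to the plaquettes whose centres have $|m|\le W$, and none elsewhere. Then $\sup_tM_p(n,t)=\infty$ for some finite $p$ and some site with $|m|\le W+1$. At $\varphi=0$ all these moments are bounded.*

We first fix the phases and the gauge. In a uniform field, translating $n$ to the origin changes $\phi_y-\phi_x$ by $2\pi\alpha m$. These shifts are dense, and $M_2$ is continuous in the phases at fixed $t$. Hence $\sup_nM_2(n,t)$ does not depend on the phases, and we may take $\phi_y=\theta$, $\phi_x=\theta+\pi$ throughout. After a gauge transformation, $H=T+\Delta v$ with
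$$
\begin{gathered}v(j,k)=\cos(\theta+2\pi\alpha j)-\cos(\theta+2\pi\alpha k),\\
\langle j+1,k|T|j,k\rangle=-e^{-i\vartheta(m+1/2)},\qquad\langle j,k+1|T|j,k\rangle=e^{-i\vartheta(m-1/2)}.\end{gathered}\tag{3}
$$
Here $\vartheta$ is odd and $\vartheta(x)=\frac\varphi2\min(x,W+\frac12)$ for $x>0$. The uniform field is $W=\infty$.

The family $H_\theta$ is *covariant*: translation by $(1,1)$ turns it into $H_{\theta+2\pi\alpha}$. It is also *odd*: $\mathcal CH\mathcal C=-H$ for the conjugation $(\mathcal C\Psi)_{j,k}=\overline{\Psi_{k,j}}$.

The potential vanishes on the diagonal $m=0$, whose sites are coupled at second order by $J=-1_{m=0}Tv^{-1}T1_{m=0}$. Mirror-image paths have opposite denominators, so $J_{jj}=0$ and the only remaining entries are
$$
J_{j+1,j}=-J_{j,j+1}=-\frac{2i\sin(\varphi/2)}{v(j+1,j)}.\tag{4}
$$
The two paths between successive diagonal sites cancel at zero field, and the flux undoes the cancellation.

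The obstruction to localization combines the $\mathbb Z_2$ index of Araki and Evans [12] with flux insertion as in [13]. For $s\notin\mathbb Z$ let $U_s$ multiply by the phase of $\frac12(j+k)-s+im$, and put $U=U_{1/2}$. These unitaries commute with $\mathcal C$.

*(A) There is no measurable, covariant, odd family of self-adjoint unitaries $S_\theta$ with $[S_\theta,U]$ compact for almost every $\theta$.*

To prove this, take odd self-adjoint unitaries $S,S'$ with compact difference and put $S_\pm=(S\pm S')/2$. The operators $S_\pm$ anticommute and $S_+^2+S_-^2=1$. On the $\mathcal C$-real vectors of $\ker S_+$, the operator $iS$ is a complex structure, so this kernel has even dimension. Define $\nu(S,S')=\frac12\dim\ker S_+ \bmod 2$. On the real vectors of an eigenspace of $S_+^2$ with eigenvalue in $(0,1)$, suitable multiples of $iS_+$ and $iS_-$ are anticommuting complex structures. Its dimension is therefore divisible by four, which makes $\nu$ invariant under norm-continuous deformations.

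Conjugating $S'$ by a reflection $r=1-2|e\rangle\langle e|$, with $\mathcal Ce=e$, changes $\nu$ by one. Indeed, by continuity we may choose the real unit vector $e$ freely. If $\ker S_+\neq0$, a choice of $e$ in it lowers its dimension by two. If $\ker S_+=0$, the sign of $(1-u)S'+uS$, $0\le u\le1$, deforms $S'$ to $S$, and $\nu(S,rSr)=1$.

Now set $\nu(\theta)=\nu(S_\theta,US_\theta U^*)$ and move $s$ from $1/2$ to $3/2$. The difference $U_s-U$ is compact. It varies continuously in norm, except for one sign change at the site $(1,1)$, which is a reflection. Covariance thus gives $\nu(\theta+2\pi\alpha)=\nu(\theta)+1$. Since $e^{2\pi il\alpha}\neq-1$ for all integers $l$, every Fourier coefficient of $(-1)^{\nu}$ vanishes. This is impossible, so (A) holds.

Compactness will be checked with the bound $|U(n)-U(n')|\le\min(2,C|n-n'|/[n])$. In particular, for bounded $S$ the commutator $[S,U]$ is compact if
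$$
|S(n',n)|\le C_p[n]^{C}[n-n']^{-p}\quad\text{for all }p,\tag{5}
$$
with $C$ independent of $p$. The entries with $|n-n'|>[n]^{1/4}$ form a Hilbert–Schmidt operator, and the others have row and column sums $O([n]^{-1/4})$.

To connect (A) with dynamics we pass from time evolution to general functions of the Hamiltonian. We use a counting argument in the spirit of [14].

*(B) Let $B_\theta$ be self-adjoint on the range of a projection $\Pi_\theta$, with $\operatorname{tr}(\Pi1_{|X-n|\le r})\le Cr^d$ for $r\ge1$. If $\mathbb E\||X-n|^{p/2}e^{-itB}\Pi\delta_n\|^2\le M$ for all $t$, then for $R\ge1$*
$$
\mathbb E\sup_{|g|\le1}\|1_{|X-n|>R}\,g(B)\Pi\delta_n\|^2\le C'MR^{-p^2/(p+d)}.\tag{6}
$$

Let $\xi_E$ be the components of $\Pi\delta_n$ in the eigenspaces of $B$, and let $Y=\sum_E\||X-n|^{p/2}\xi_E\|^2$. Averaging over time with Wiener's theorem gives $\mathbb EY\le M$. It also gives $\Pi\delta_n=\sum_E\xi_E$ almost surely, since no weight escapes to infinity. By orthogonality, at most $2Cr^d$ nonzero components have at least half their weight within distance $r$ of $n$. The others have total weight at most $2Yr^{-p}$. By Cauchy–Schwarz, the supremum in (6) is at most $4Cr^dYR^{-p}+4Yr^{-p}$. Taking $r=R^{p/(p+d)}$ proves (B).

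We next collect what is needed at zero field. There $H_0=h\otimes1-1\otimes h$, where $h$ is the Aubry–André chain with phase $\theta$. For $\Delta>2$ and Diophantine $\alpha$ we use three published results. First, for almost every $\theta$ the chain has an orthonormal basis of real eigenvectors $\psi_a$, with simple eigenvalues $E_a$, and [15]
$$
\mathbb E\sum_a|\psi_a(j)\psi_a(j')|\le Ce^{-c|j-j'|}.\tag{7}
$$
Second, its integrated density of states $N$ is $\frac12$-Hölder continuous [16]. Third, its Lyapunov exponent on the spectrum is $\ln(\Delta/2)$ [17], so the Thouless formula gives
$$
\iint\ln|E-E'|\,dN(E)\,dN(E')=\ln(\Delta/2).\tag{8}
$$
The zero-field assertions in (I) and (II) follow from (7) and separability.

From now on $\theta$ lies in a set of full measure. The symbol $\lesssim$ allows a $\theta$-dependent prefactor, while exponents never depend on $\theta$. Let $x_a$ be a site where $|\psi_a|$ is largest. Markov's inequality and the Borel–Cantelli lemma turn (7) into
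$$
|\psi_a(j)|\lesssim[x_a]\,e^{-c|j-x_a|}.\tag{9}
$$
Since $\sum_a\|1_I\psi_a\|^2=|I|$, an interval $I\subset[-R,R]$ then contains $|I|+O(\ln R)$ centres $x_a$, as in [18].

We also need the level spacing bound
$$
|E_a-E_b|\gtrsim([x_a]+[x_b])^{-C}\qquad(a\neq b),\tag{10}
$$
which follows from the standard duality argument [16]. Put $\hat\psi(\xi)=\sum_j\psi_a(j)e^{ij\xi}$. The sequence $u_l=e^{il\theta}\hat\psi(\xi+2\pi\alpha l)$ solves the dual equation
$$
\tfrac\Delta2(u_{l+1}+u_{l-1})-2\cos(\xi+2\pi\alpha l)u_l=E_au_l,
$$
whose integrated density of states is again $N$. The current $\operatorname{Im}\bar u_lu_{l+1}$ is independent of $l$, and hence of $\xi$. If it vanished, $\hat\psi/\overline{\hat\psi}$ would be an eigenfunction of the rotation by $2\pi\alpha$ with eigenvalue $e^{-2i\theta}$. This is impossible for $\theta\notin\pi(\mathbb Z+\alpha\mathbb Z)$. So $\hat\psi$ has no real zeros and has a winding number $w_a$, and the phase of $u_l$ turns monotonically in steps smaller than $\pi$. Counting sign changes of $\operatorname{Re}u_l$ by Sturm's theorem gives
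$$
\pi[1-N(E_a)]=\operatorname{dist}(\theta+2\pi\alpha w_a,2\pi\mathbb Z).
$$
Thus $N(E_a)$ is not a gap label, that is, not in $\mathbb Z+\alpha\mathbb Z$. Distinct levels therefore have distinct values of $N$ and distinct $w_a$.

The real and imaginary parts of $\hat\psi$ each vanish at least $2|w_a|$ times per period, and one of them has mean square at least $1/2$. By (9) it extends to a fixed complex strip with modulus $\lesssim e^{C[x_a]}$. Jensen's formula then gives $|w_a|\lesssim[x_a]$. Finally, $\pi|N(E_a)-N(E_b)|$ equals the distance to $2\pi\mathbb Z$ of either $2\pi\alpha(w_a-w_b)$ or $2\theta+2\pi\alpha(w_a+w_b)$. The first has a power-law lower bound by the Diophantine condition, and the second by Borel–Cantelli. Hölder continuity of $N$ yields (10).

Write $\Phi_{ab}=\psi_a\otimes\psi_b$ and $\omega_{ab}=E_a-E_b$. The states $\Phi_{aa}$ span $\ker H_0$, whose projection we call $P_0$. We say that a kernel is *local* if it is $\lesssim[n]^Ce^{-c|n-n'|}$. Products of local kernels are local. By (9) and (10), the kernels
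$$
\sum_{a,b}|\Phi_{ab}(n)\Phi_{ab}(n')|\qquad\text{and}\qquad\sum_{a\neq b}\frac{|\Phi_{ab}(n)\Phi_{ab}(n')|}{|\omega_{ab}|}\tag{11}
$$
are local. Hence so are $P_0$, $\operatorname{sgn}H_0$ and $G_0=H_0^{-1}(1-P_0)$.

We now come to the estimate that excludes zero modes in a field. Let $H_L$ be the restriction of $H$ to the box $\Lambda=\{1,\dots,L\}^2$, with $L$ even. Let $\mu_1\le\mu_2\le\cdots$ be the moduli of its eigenvalues.

*(C) Suppose either that $W<\infty$ and $\varphi\notin2\pi\mathbb Z$ is fixed, or that $W=\infty$ and $\varphi=e^{-\delta L}$ with $\delta>0$. Then, for $K\le L$,*
$$
\mathbb E\sum_{i\le K}\ln\mu_i\ \ge\ L\ln|\sin(\varphi/2)|-o(L^2).\tag{12}
$$

Following Herman [19], regard $\det H_L$ as a Laurent polynomial in $z=e^{i\theta}$. Put $q=e^{2\pi i\alpha}$. As $z\to\infty$ we have $v(j,k)\sim z(q^j-q^k)/2$, and the Schur complement on the diagonal sites is $J/\Delta+O(z^{-2})$. For even $L$, Eq. (4) gives $|\det J|=\prod_{j\text{ odd}}|J_{j+1,j}|^2$. The leading coefficient of $\det H_L$ therefore has modulus
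$$
\left(\frac{4|\sin(\varphi/2)|}{\Delta|1-q|}\right)^{L}\prod_{j\neq k}\frac\Delta2|q^j-q^k|.
$$
By Jensen's formula its logarithm is a lower bound for $\mathbb E\ln|\det H_L|$. Moreover $\sum_{r=1}^l\ln|1-q^r|=o(l)$. This follows from Koksma's inequality, since the discrepancy is $O(l^{-c})$ and the logarithm, which has mean zero, may be truncated at $-C\ln l$. Thus
$$
\mathbb E\ln|\det H_L|\ge L^2\ln(\Delta/2)+L\ln|\sin(\varphi/2)|-o(L^2).\tag{13}
$$

This lower bound already accounts for the whole bulk of the spectrum. For $W<\infty$, the operator $H_L$ differs from a gauge transform of its zero-field counterpart by an operator of rank $O(L)$. In the other case the difference has norm $O(\varphi L)\to0$. Either way its eigenvalue distribution tends to the law of $E-E'$ under $dN\,dN$. For $0<y<1$,
$$
\sum_{i>K}\ln\mu_i\le\sum_i\ln\max(\mu_i,y)+K\ln(1/y).
$$
Let $L\to\infty$ and then $y\to0$. By (8), $\mathbb E\sum_{i>K}\ln\mu_i\le L^2\ln(\Delta/2)+o(L^2)$. Subtracting this from (13) proves (C).

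Statement (C) is effective because zero modes, if present at all, have positive density. Let $Z_\theta$ be a covariant projection with $\mathbb E\|Z\delta_{n_0}\|^2>0$, and let $I_L=\{n_0+(l,l):L/3\le l\le2L/3\}$. The operator $Z1_{I_L}Z$ has norm at most one and rank at most $|I_L|$. By Birkhoff's theorem its trace grows linearly in $L$. So there is a constant $0<\rho<1/3$ such that, for almost every $\theta$ and all large $L$, the range of $Z$ contains a subspace $\mathcal Z_L$ with
$$
\dim\mathcal Z_L\ge\rho L,\qquad\|1_{I_L}\Psi\|\ge\rho\|\Psi\|\quad(\Psi\in\mathcal Z_L).\tag{14}
$$

We can now treat the weak uniform field. Put $H_1=\partial_\varphi H|_{\varphi=0}$ and $A=P_0H_1P_0$. From (3), $H_1=\frac14\{X_1-X_2,\dot X_1-\dot X_2\}$, where $\dot X=i[h,X]$ and the subscript labels the tensor factor. Therefore
$$
A_{ab}=\langle\Phi_{aa}|H_1|\Phi_{bb}\rangle=-i(E_a-E_b)\langle\psi_a|X|\psi_b\rangle^2.\tag{15}
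$$
The field couples the zero modes through the oscillator strengths of the chain.

The operator $A$ is essentially self-adjoint on finite combinations of the $\Phi_{aa}$. To see this, note that (9) gives $|A_{ab}|\lesssim[x_a]^Ce^{-c|x_a-x_b|}$ and $|A_{ab}|\lesssim\ln(2+|x_a|)$. Hence $\sum_b|A_{ab}||x_a-x_b|\lesssim\ln^3(2+|x_a|)$. If $A^*f=\pm if$ and $\eta_a=\max(0,1-|x_a|/R)$, then
$$
\sum_a\eta_a|f_a|^2\le\tfrac12\sum_{a,b}|\eta_a-\eta_b||A_{ab}f_af_b|\lesssim R^{-1}\ln^3R\,\|f\|^2,
$$
so $f=0$.

For a finite combination $f$, the corrected state $f_\varphi=f-\varphi G_0H_1f$ satisfies
$$
Hf_\varphi=\varphi Af+\varphi^2R_\varphi f,\tag{16}
$$
with $R_\varphi$ local uniformly in $\varphi$. For nonreal $z$ it follows that $(H/\varphi-z)f_\varphi\to(A-z)f$. Also $(H/\varphi-z)\varphi\Phi_{ab}/\omega_{ab}\to\Phi_{ab}$ for $a\ne b$. The resolvent of $H/\varphi$ therefore converges strongly to $(A-z)^{-1}P_0$. By the Stone–Weierstrass theorem,
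$$
g(H/\kappa)\to g(A)\Pi\quad\text{strongly, for }g\in C_0(\mathbb R),\tag{17}
$$
with $\kappa=\varphi$ and $\Pi=P_0$.

We claim that $\ker A=0$ almost surely. Suppose not, take $\rho$ from (14) for this kernel, and put $\epsilon=\rho/20$. Let $\mathcal K_L$ be spanned by the $\Phi_{aa}$ with $3\epsilon L<x_a<(1-3\epsilon)L$. For large $L$ its dimension is at least $K=\lfloor(1-7\epsilon)L\rfloor$. For $f\in\mathcal K_L$, the part of $f_\varphi$ outside $\Lambda$ has norm $\lesssim e^{-c\epsilon L}\|f\|$. Choose $\varphi=e^{-\delta L}$, with $\delta$ so small that all errors of this form are below $\varphi^2$. Then (16) gives
$$
\|H_L1_\Lambda f_\varphi\|\lesssim\varphi\|Af\|+\varphi^2L^C\|f\|,\qquad\|1_\Lambda f_\varphi\|\ge\tfrac12\|f\|.\tag{18}
$$
Since $\|Af\|\lesssim L^C\|f\|$, the min–max principle gives $\mu_K\lesssim\varphi L^C$.

Within $\mathcal Z_L$, require $f_a=0$ whenever $x_a$ lies within $\epsilon L$ of $2\epsilon L$ or of $(1-2\epsilon)L$. These are at most $5\epsilon L$ linear conditions. Split such an $f$ as $f'+f''$, with $f'\in\mathcal K_L$ and $f''\perp\mathcal K_L$. The centres of the two parts are at least $2\epsilon L$ apart. Each component of $Af'=-Af''$ is far from one of the two sets of centres, so $\|Af'\|\lesssim e^{-c\epsilon L}\|f\|$. The part $f''$ is exponentially small on $I_L$, so $\|f'\|\ge\rho\|f\|/2$.

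By (18), at least $\rho L/2$ of the $\mu_i$ are therefore $\lesssim\varphi^2L^C$. Almost surely,
$$
\limsup_{L\to\infty}L^{-2}\sum_{i\le K}\ln\mu_i\le-\delta(1-7\epsilon+\rho/2)<-\delta.
$$
The normalized sums are bounded above, so Fatou's lemma gives the same bound for their expectations. This contradicts (12) and proves the claim.

The limit $\Delta\to\infty$ at fixed $\varphi\notin2\pi\mathbb Z$ has the same structure, with $\kappa=1/\Delta$, $\Pi=1_{m=0}$ and $A=J$. Carleman's criterion makes $J$ essentially self-adjoint. Its kernel has dimension at most two, and is thus trivial by (14). For $f$ finitely supported on the diagonal, put $f_1=-v^{-1}Tf$ and $f_2=-v^{-1}(1-\Pi)Tf_1$. Then
$$
\Delta H(f+\Delta^{-1}f_1+\Delta^{-2}f_2)=Jf+O(1/\Delta).
$$
For $n$ off the diagonal, $(\Delta H-z)\Delta^{-2}v^{-1}\delta_n\to\delta_n$. So (17) holds here too.

In both limits we now show that
$$
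\sup_{n,\tau}\mathbb E\big\||X-n|e^{-i\tau A}\Pi\delta_n\big\|^2=\infty.\tag{19}
$$
Both projections satisfy $\operatorname{tr}(\Pi1_{I\times\mathbb Z})=|I|$ and $\mathbb E\|\Pi\delta_n\|^2\le Ce^{-c|m|}$. For $P_0$ the second bound follows from (7). If (19) failed, (B) would apply with $p=2$ and $d=1$. The operator $S_1=\operatorname{sgn}(A)\Pi$ would obey
$$
\mathbb E\|1_{|X-n|>R}S_1\delta_n\|^2\le C\min(R^{-4/3},e^{-c|m|})\le CR^{-5/4}e^{-c|m|/16}.
$$
Since $|U(n)-U(n')|^2\le C(|n-n'|/[n])^{9/8}$, we would get
$$
\mathbb E\|[S_1,U]\|_{\rm HS}^2\le C\sum_n[n]^{-9/8}e^{-c|m|/16}<\infty.
$$
Let $S_0=\operatorname{sgn}H_0$ in the weak-field limit and $S_0=\operatorname{sgn}m$ in the strong-disorder limit, with $\operatorname{sgn}0=0$. Both satisfy (5). Because $\ker A=0$, the sum $S_0+S_1$ is a covariant odd self-adjoint unitary. Its commutator with $U$ would be compact, contrary to (A). This proves (19).

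To return to the true dynamics, apply (17) to $g(E)=e^{-i\tau E}\sin(uE)/(uE)$. Then $g(H/\kappa)$ is the average of $e^{-itH}$ over $|\kappa t-\tau|\le u$. Convexity and Fatou's lemma give
$$
\liminf_{\kappa\to0}\ \sup_{|\kappa t-\tau|\le u}M_2(n,t)\ge\mathbb E\||X-n|g(A)\Pi\delta_n\|^2.
$$
By (19) and Fatou's lemma, the right side exceeds any prescribed value for suitable $n$, $\tau$ and small $u$. This completes the proof of (I).

We turn to the strip, where $\varphi$ and $\Delta$ are fixed. Let $\chi=1_{m\ge W+1}$. On every bond touching this half-plane, $H$ agrees with the gauge transform $\tilde H_0$ of $H_0$ by $e^{-i\vartheta(W+1/2)(j+k)}$. For the transformed eigenvectors $\tilde\Phi_{ab}$,
$$
(H-\omega_{ab})\chi\tilde\Phi_{ab}=[\tilde H_0,\chi]\tilde\Phi_{ab}=:F_{ab},
$$
and $F_{ab}$ is supported on the two diagonals $m=W$ and $m=W+1$.

For $n$ in the half-plane, with mirror image $\bar n=(k,j)$, we have $\delta_n=\chi(\delta_n-\delta_{\bar n})$. The coefficients $c_{ab}=\langle\tilde\Phi_{ab}|\delta_n-\delta_{\bar n}\rangle$ vanish for $a=b$, so the zero-field zero modes drop out. For $f=1_{\{0\}}$ or $f=\operatorname{sgn}$ we obtain
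$$
f(H)\delta_n=\sum_{a\neq b}c_{ab}\left[f(\omega_{ab})\chi\tilde\Phi_{ab}+\frac{f(H)-f(\omega_{ab})}{H-\omega_{ab}}F_{ab}\right].\tag{20}
$$
In both cases the divided difference is bounded by $2/|\omega_{ab}|$. The sums are controlled by (11), since $|\bar n-x|\ge|n-x|$ for every site $x$ with $m(x)\ge0$. Bounds for the opposite half-plane follow by applying $\mathcal C$.

Taking $f=1_{\{0\}}$ shows that every $\Psi\in\ker H$ obeys $|\Psi(n)|\lesssim[n]^Ce^{-c|m|}\|\Psi\|$. Suppose this kernel is nontrivial with positive probability, and take $\mathcal Z_L$ from (14). Require $\Psi$ to vanish on those sites bordering $\Lambda$ from outside that have $|m|\le\rho L/10$. A subspace of dimension at least $\rho L/2$ remains. On it $\|H_L1_\Lambda\Psi\|\lesssim e^{-c\rho L}\|1_\Lambda\Psi\|$, because $\Psi$ is exponentially small on the rest of the border. So at least $\rho L/2$ of the $\mu_i$ are exponentially small in $L$. By Fatou's lemma this again contradicts (12). Hence $\ker H=0$ almost surely, and $\operatorname{sgn}H$ is a covariant odd self-adjoint unitary.

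Suppose now that (II) is false, so that $\sup_tM_p(x,t)<\infty$ for all $p$ and all $x$ with $|m(x)|\le W+1$. By covariance these bounds are uniform in $x$. Put $Q(x,n')=\sup_{|g|\le1}|\langle\delta_{n'}|g(H)|\delta_x\rangle|$. By (B) with $\Pi=1$ and $d=2$, the sum $\sum_{x,n'}[x]^{-2}[x-n']^{2p}Q(x,n')^2$ over these $x$ and all $n'$ has finite mean for every $p$. Thus
$$
Q(x,n')\lesssim[x]\,[x-n']^{-p}\quad\text{for every }p,
$$
which is (5) for $\operatorname{sgn}H$ at these sites. For the remaining sites, (20) with $f=\operatorname{sgn}$ gives
$$
|\operatorname{sgn}H(n',n)|\lesssim[n]^C\Big(e^{-c|n-n'|}+\sum_{|m(x)|\le W+1}e^{-c|n-x|}Q(x,n')\Big),
$$
and (5) follows again. So $[\operatorname{sgn}H,U]$ is compact, contrary to (A). This proves (II).

In conclusion, negative magnetoresistance occurs throughout the localized phase of the two-dimensional Aubry–André model, and the zero-field limit is singular. A weak uniform field sets the zero modes in motion on the time scale $1/|\varphi|$, with the explicit generator (15). Site-resolved imaging of atoms released on a diagonal of weak potential could test this scaling. The width $\sigma$ is set by the most mobile diagonals, so these results are compatible with the surviving localized population reported in [3].

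The suggestion in [3] that any field breaks localization is proved here for strips of arbitrary width at resonant phases. For a field covering the whole plane we have proved that $\sigma$ diverges in two limits. We have not proved that it is infinite at each fixed $\varphi$ and $\Delta$, and we have not determined the long-time spreading exponent.

---

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] G. Roati *et al.*, Nature **453**, 895 (2008).

[3] J. Towers, S. C. Cormack and D. A. W. Hutchinson, arXiv:1207.5095.

[4] A. Szabó and U. Schneider, Phys. Rev. B **101**, 014205 (2020).

[5] A. Štrkalj, E. V. H. Doggen and C. Castelnovo, Phys. Rev. B **106**, 184209 (2022).

[6] B. D. K. Burgess and N. R. Cooper, arXiv:2611.37531.

[7] J. F. Karcher, R. Vasseur and S. Gopalakrishnan, Phys. Rev. B **109**, 064208 (2024).

[8] J. Bourgain and I. Kachkovskiy, Geom. Funct. Anal. **29**, 3 (2019).

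[9] F. Germinet, A. Klein and J. H. Schenker, Ann. Math. **166**, 215 (2007).

[10] I. C. Fulga, B. van Heck, J. M. Edge and A. R. Akhmerov, Phys. Rev. B **89**, 155424 (2014).

[11] T. H. Hsieh, G. B. Halász and T. Grover, Phys. Rev. Lett. **117**, 166802 (2016).

[12] H. Araki and D. E. Evans, Commun. Math. Phys. **91**, 489 (1983).

[13] J. E. Avron, R. Seiler and B. Simon, Commun. Math. Phys. **159**, 399 (1994).

[14] S. Tcheremchantsev, Commun. Math. Phys. **221**, 27 (2001).

[15] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999); S. Jitomirskaya and H. Krüger, Commun. Math. Phys. **322**, 877 (2013), Theorem 1.1.

[16] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010), Theorem 1.2 and Sec. 2.

[17] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[18] R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, J. Anal. Math. **69**, 153 (1996).

[19] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
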